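\documentclass[aps,tightenlines]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Exact generation of W and Dicke states of $N$ trapped ions in a cavity in nearly minimal interaction time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scheme is given that prepares the $k$-excitation Dicke state of $N$ trapped ions with probability exactly one. It uses the red sideband ion-phonon-photon coupling $g\eta$ and a single phase modulation common to all ions. For an initial number state of $k\le 2N/3$ phonons and $n\ge 3k/2$ photons, the interaction time is proved to be at most $C\ln N/(g\eta\sqrt{Nn})$, with $C$ an absolute constant. No modulation succeeds in a time below $\pi/(2g\eta\sqrt{Nn})$. If an error $\epsilon$ is allowed, an explicit pulse replaces $\ln N$ by $\ln(1/\epsilon)$, uniformly in $N$, $k$ and $n$.

The results include the Tavis-Cummings model. There, by coupling groups of qubits in turn, every Dicke state and every Fock state is obtained exactly from a product state and the vacuum within a fixed number of single qubit Rabi periods. The partial $K$-way negativities of the photon-phonon system are obtained for all $N$.
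\end{abstract}

\maketitle

\section{Introduction}

The Dicke state $|W_k\rangle$ of $N$ qubits is the equal superposition of all basis states with $k$ excitations \cite{dicke}. Interest in these states comes from their use in metrology and quantum networks, and from the survival of their entanglement when qubits are lost. The W state $|W_1\rangle$ has been produced with trapped ions \cite{haffner}, and a trapped ion has been coupled coherently to a high finesse cavity \cite{mundt}. Sharma, de Almeida and Sharma \cite{sharma} solved the dynamics of three ions in a cavity tuned to the red motional sideband. They found that one phonon is converted into $|W_1\rangle$ with certainty, whereas two phonons give $|W_2\rangle$ with a probability below $24/25$. The same difficulty occurs in the Tavis-Cummings model \cite{tavis}, where a resonant pulse converts $k\ge2$ quanta into $|W_k\rangle$ only approximately \cite{retzker,hume}. Zheng et al.\ \cite{zheng} have recently realized this conversion with seven superconducting qubits. Even without experimental imperfections, their fidelities for $k=2$ and $3$ would be $99.4\%$ and $97.9\%$.

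Several remedies are known. Linington and Vitanov \cite{linington} proposed adiabatic passage, with a condition that asks for a pulse area growing as $\sqrt{k}\ln(1/\epsilon)$ for an error $\epsilon$. Ivanov et al.\ \cite{ivanov} found sequences of $N$ sideband pulses numerically, with total areas below $N\pi/2$ in the cases examined. Keyl et al.\ \cite{keyl} and Deliyannis and Marvian \cite{dm1,dm2} proved by Lie algebraic methods that exact preparation is possible with global controls in the Tavis-Cummings model, and ref.\ \cite{dm1} gives interaction times for two qubits. We know of no earlier bound on the time that exact preparation takes for general $N$ and $k$. Fast schemes based on measurement and feedback \cite{yu} or on many-qubit gates \cite{joshi} use different resources.

In this article we show that the coupling of ref.\ \cite{sharma}, with a modulated phase, converts $k$ phonons into $|W_k\rangle$ exactly within $O(\ln N)$ collective Rabi periods. At least a fixed fraction of one period is necessary. An error $\epsilon$ is reached within $O(\ln(1/\epsilon))$ periods, whatever the size of the system. We also remove the need for an initial phonon number state. The system is taken to be closed throughout.

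The pulse is an adiabatic sweep with a counterdiabatic term \cite{demirplak,berry} of the mean field type used by Hatomura \cite{hatomura}. Its error is estimated on a dissipative path in complex time, a method reviewed by Joye and Pfister \cite{joye}. The error is then removed by solving a trigonometric moment problem, as in the control of a quantum particle by Beauchard and Coron \cite{beauchard}. Two new ingredients make the resulting time short. The complex time estimate is uniform in the number of levels and decays geometrically from level to level. In addition, the number operator has positive matrix elements between all the dressed states, which controls the nonlinear terms of the moment problem.

Section II introduces the model. The state of the system, the generation probabilities and the interaction times are derived in section III, with the main results in subsections E and F. Section IV deals with the entanglement between the ions and the field. The gain over earlier schemes is discussed in section V, and section VI contains the conclusions.

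\section{The Model}

Consider $N$ two-level ions at a node of a cavity mode tuned to the red sideband of their center of mass motion. In the Lamb-Dicke and rotating wave approximations the interaction is
\begin{equation}
\hat H_{II}=\hbar g\eta\left[e^{i\varphi(t)}\hat\sigma_+\hat a\hat b+e^{-i\varphi(t)}\hat\sigma_-\hat a^\dagger\hat b^\dagger\right].
\label{HII}
\end{equation}
Here $\hat a$ and $\hat b$ annihilate phonons and photons, $\hat\sigma_\pm$ are the collective raising and lowering operators, $g$ is the ion-cavity coupling and $\eta$ the Lamb-Dicke parameter. Ref.\ \cite{sharma} treats $N=3$ and $\varphi=0$. The phase $\varphi(t)$ is our only control. It is equivalent to a time dependent shift of the transition frequency, the same for all ions.

If the ions start in their ground states with $m$ phonons and $n$ photons, the state remains of the form
\begin{equation}
\Psi=\sum_{j=0}^k a_j|j\rangle,\qquad |j\rangle=|W_j\rangle\otimes|m-j,n-j\rangle,\qquad k=\min(N,m,n)\ge1 .
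\label{state}
\end{equation}
We write $P_j=|a_j|^2$ and $\hat j|j\rangle=j|j\rangle$. The matrix elements
\begin{equation}
\langle j+1|\hat\sigma_+\hat a\hat b|j\rangle=\sqrt{(j+1)(N-j)(m-j)(n-j)}
\end{equation}
are symmetric in $N$, $m$ and $n$. For the corresponding symmetry of the Tavis-Cummings model see ref.\ \cite{dm2}. Let $k\le p\le q$ be these three numbers in increasing order, and assume
\begin{equation}
k\le 2p/3 .
\label{range}
\end{equation}
Introduce the operators of a spin $k/2$ by $S_z=\hat j-k/2$ and $S_+|j\rangle=\sqrt{(j+1)(k-j)}\,|j+1\rangle$. Then
\begin{equation}
g\eta\,\hat\sigma_+\hat a\hat b=\Omega L,\qquad \Omega=g\eta\sqrt{pq},\qquad L=S_+F(\hat j/k),\qquad
F(\zeta)=\sqrt{\left(1-\frac{k\zeta}{p}\right)\left(1-\frac{k\zeta}{q}\right)} .
\end{equation}
Note that $\|L\|\le k$. On $[0,1]$ the function $F$ is concave, with $1/3\le F\le1$ and $|F'/F|\le2$. The Tavis-Cummings model with coupling $g_0$ is the case $n=q=\infty$, $g\eta\sqrt n=g_0$. Everything below holds for it with $1/q=0$.

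In units $\hbar=\Omega=1$ it is convenient to work with
\begin{equation}
H(t)=\Delta(t)\hat j+u(t)L+u^*(t)L^\dagger,\qquad \mathcal A=\int|u|\,dt .
\label{H}
\end{equation}
The transformation $\exp(i\hat j\int\Delta\,dt)$ moves the detuning into the phase of $u$ without changing any $P_j$. Using the accumulated area as the time variable then gives Eq.\ (\ref{HII}). A pulse of area $\mathcal A$ is therefore realized in the interaction time $T=\mathcal A/\Omega$. We shall also use time reversal. If $\Psi(t)$ is a solution for $H(t)$, then $\Psi^*(-t)$ is a solution for $H^*(-t)$, which has the same form and the same area.

From now on $C$ and $c$ denote positive absolute constants, which may change from line to line. The constants implied by $O(\cdot)$ are also absolute.

\section{The composite system state}

\subsection{The sweep Hamiltonian}

For an angle $\theta$ put $\xi=\sin^2(\theta/2)$ and
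\begin{equation}
H_0(\theta)=\Delta_\theta\hat j-v_\theta(L+L^\dagger),\qquad
v_\theta=\frac{\sin\theta}{2F(\xi)},\qquad \Delta_\theta=\cos\theta+v_\theta F'(\xi)\sin\theta .
\end{equation}
The ground states of $H_0(0)=\hat j$ and $H_0(\pi)=-\hat j$ are $|0\rangle$ and $|k\rangle$. A sweep along $\theta(t)$ is the pulse
\begin{equation}
H(t)=H_0(\theta)+\frac{i\dot\theta}{2F(\xi)}(L-L^\dagger).
\label{sweep}
\end{equation}
We follow it in the rotating frame $\Psi=G(\theta)\chi$, where $G(\theta)=e^{i\theta S_y}$. We have $G^{-1}\hat jG=k\xi+Y$ and $G^{-1}S_\pm G=\frac k2\sin\theta+Y_\pm$, with
\begin{equation}
Y=S_x\sin\theta+\hat j\cos\theta,\qquad Y_\pm=S_x\cos\theta-\hat j\sin\theta\pm iS_y .
\end{equation}

We allow complex angles with $|\mathrm{Im}\,\theta|\le0.4$. Both $|\xi|$ and the norm of $Z=\xi+Y/k$ are then at most $(1+e^{0.4})/2<5/4$. By Eq.\ (\ref{range}), $F$ and $1/F$ are analytic and uniformly bounded for $|\zeta|\le11/8$. Hence the operators
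\begin{equation*}
F_l=\frac1{2\pi i}\oint_{|\zeta|=11/8}\frac{F(\zeta)\,d\zeta}{(\zeta-\xi)^l(\zeta-Z)},\qquad l=1,2,
\end{equation*}
have norm at most $C$. They commute with $Y$ and satisfy
\begin{equation}
F(Z)=F(\xi)+F_1Y/k,\qquad F_1=F'(\xi)+F_2Y/k .
\label{taylor}
\end{equation}
Insert these expansions in $G^{-1}LG=(\frac k2\sin\theta+Y_+)F(Z)$ and $G^{-1}L^\dagger G=F(Z)(\frac k2\sin\theta+Y_-)$. The terms of $G^{-1}H_0G$ linear in $Y$ and $Y_\pm$ add up to $Y\cos\theta-\frac12(Y_++Y_-)\sin\theta=\hat j$. The linear part of the last term of Eq.\ (\ref{sweep}) cancels $-iG^{-1}\dot G$. We obtain
\begin{equation}
i\dot\chi=\left[e_\theta+R(\theta)+\dot\theta B(\theta)\right]\chi ,
\label{frame}
\end{equation}
where $e_\theta=k(\xi\Delta_\theta-\frac12\sin^2\theta)$ is a number and
\begin{equation}
R=\hat j-\frac{v_\theta}{k}\left(YF_2Y\sin\theta+Y_+F_1Y+YF_1Y_-\right),\qquad
B=\frac{i\,(Y_+F_1Y-YF_1Y_-)}{2kF(\xi)} .
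\label{RB}
\end{equation}

Let $\Lambda=\hat j+1$ and $\|X\|_\Lambda=\|\Lambda^{-1/2}X\Lambda^{-1/2}\|$. Each of $S_\pm$ and $\hat j$, multiplied by $\Lambda^{-1/2}$ on either side, has norm at most $\sqrt k$. The same holds for $Y$ and $Y_\pm$ with $C\sqrt k$. Equation (\ref{RB}), with Cauchy's estimate for the derivative, gives
\begin{equation}
\|R\|_\Lambda+\|\partial_\theta R\|_\Lambda+\|B\|_\Lambda\le C\qquad\text{for }|\mathrm{Im}\,\theta|\le0.2 .
\label{bounds}
\end{equation}

\subsection{Ground state in the rotating frame}

In this subsection $0\le\theta\le\pi$, so that $R$ is real and symmetric. To bound it from below we use spin coherent states, in the manner of ref.\ \cite{lieb}:
\begin{equation*}
|\zeta,\gamma\rangle=\sum_j\sqrt{\tbinom kj\zeta^j(1-\zeta)^{k-j}}\;e^{ij\gamma}|j\rangle,\qquad
\mathcal T[h]=\frac{k+1}{2\pi}\int_0^1\!d\zeta\int_0^{2\pi}\!d\gamma\;h(\zeta,\gamma)\,|\zeta,\gamma\rangle\langle\zeta,\gamma| .
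\end{equation*}
The map $\mathcal T$ preserves positivity, $\mathcal T[1]=1$ and $\mathcal T[\zeta]=(\hat j+1)/(k+2)$. Put $Q_0(\zeta)=\sqrt{\zeta(1-\zeta)}$ and $Q=Q_0F$. The only nonzero elements of $\mathcal T[2Q\cos\gamma]$ connect $j$ and $j+1$. They equal $\sqrt{(j+1)(k-j)}/(k+2)$ times the mean of $F$ in the beta distribution with parameters $j+2$ and $k-j+1$. This distribution has mean $j/k+O(1/k)$ and variance $O(1/k)$, so the mean of $F$ is $F(j/k)+O(1/k)$. Thus $k\mathcal T[2Q\cos\gamma]=L+L^\dagger+O(1)$ in norm.

For $0<\theta<\pi$ we have $\Delta_\theta=2v_\theta Q'(\xi)$, and therefore
\begin{equation}
GRG^{-1}=k\mathcal T[h_F]+O(1),\qquad
h_F=2v_\theta\left[Q(\xi)+Q'(\xi)(\zeta-\xi)-Q(\zeta)\right]+2v_\theta Q(\zeta)(1-\cos\gamma).
\end{equation}
The same calculation with $F\equiv1$ gives $G\hat jG^{-1}=k\mathcal T[h_1]+O(1)$. Now $v_\theta\ge\frac12\sin\theta$ and $Q\ge Q_0/3$. Since $F''\le0$ and $-Q_0''=1/(4Q_0^3)$, we also have
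\begin{equation*}
-Q''\ge-Q_0''F\left[1-4\zeta(1-\zeta)(1-2\zeta)\frac{F'}F\right]\ge-\frac{Q_0''}3\left(1-\frac4{3\sqrt3}\right)\ge-\frac{Q_0''}{15}.
\end{equation*}
Taylor's formula with integral remainder gives $h_F\ge h_1/15$. As $R=\hat j$ at $\theta=0,\pi$, we find for all $\theta$
\begin{equation}
R(\theta)\ge\hat j/15-C .
\label{coercive}
\end{equation}
In particular the lowest eigenvalue $\mathcal E_\theta$ lies between $-C$ and $\langle0|R|0\rangle\le C$.

The gap above $\mathcal E_\theta$ is bounded below by an absolute constant. Suppose instead that it tends to zero along a sequence of parameters. We may assume that $k/p$, $k/q$ and $\theta$ converge, and that $k$ is either fixed or tends to infinity. For fixed $k$, the limit of $H_0$ is $\pm\hat j$ or a tridiagonal matrix with nonzero off-diagonal elements. Its spectrum is simple, a contradiction.

For $k\to\infty$, identify the $|j\rangle$ with the number states of an oscillator. On each fixed $|j\rangle$ the operators $Y/\sqrt k$ and $Y_\pm/\sqrt k$ converge to linear combinations of the ladder operators. By Eqs.\ (\ref{taylor}) and (\ref{RB}), $\Lambda^{-1/2}R|j\rangle$ converges in norm to $\Lambda^{-1/2}R_\infty|j\rangle$, with $R_\infty$ Hermitian and quadratic in the ladder operators. It inherits Eq.\ (\ref{coercive}), so it is a harmonic oscillator and has simple spectrum. By Eq.\ (\ref{coercive}), $\|\Lambda^{1/2}\chi\|$ is bounded for the two lowest normalized eigenvectors $\chi$ of $R$. Along a subsequence these vectors converge in norm and the $\Lambda^{1/2}\chi$ converge weakly. The limits are orthonormal eigenvectors of $R_\infty$ with equal eigenvalues, again a contradiction.

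Let $\chi_\theta$ be the real normalized ground state of $R(\theta)$. The gap and Eq.\ (\ref{coercive}) together give
\begin{equation}
\langle\chi|R-\mathcal E_\theta|\chi\rangle\ge c\|\Lambda^{1/2}\chi\|^2\quad\text{for }\chi\perp\chi_\theta,\qquad
\|\Lambda^{1/2}\chi_\theta\|\le C,\qquad \|\partial_\theta\chi_\theta\|\le C .
\label{gap}
\end{equation}
For the last bound, differentiate the eigenvalue equation, take the scalar product with $\partial_\theta\chi_\theta\perp\chi_\theta$, and use the first two bounds and Eq.\ (\ref{bounds}).

\subsection{State at the end of a sweep}

Take $\theta_a\in\{0,\pi\}$ and $\theta_b\in[0,\pi]$. Let $\phi_r$ be the real eigenvectors of $H_0(\theta_b)$, with energies $E_0<\dots<E_k$, and write $X_{rl}=\langle\phi_r|X|\phi_l\rangle$. Suppose that there are weights $w_r$ and numbers $\Gamma_0\ge1$, $\Gamma\ge k+1$ such that
\begin{equation}
E_r-E_0\ge\frac r2,\qquad \Gamma_0^{-r}\le w_r\le1,\qquad |X_{rl}|\le\Gamma\frac{w_r}{w_l}\quad\text{for }X=\hat j,\,L,\,L^\dagger .
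\label{weights}
\end{equation}
We start in the ground state of $H_0(\theta_a)$ and apply the sweep
\begin{equation}
\theta(t)=\theta_a+(\theta_b-\theta_a)\,\ell(t/\tau),\qquad \ell(s)=\frac1{1+e^{-s}},\qquad |t|\le s_0\tau,\qquad s_0=\tau+2\ln\Gamma .
\label{profile}
\end{equation}
Since $|u|\le\frac32(\sin\theta+|\dot\theta|)$ and $\sin\theta\le\sin\theta_b+\pi e^{-|t|/\tau}$, its area for $\tau\ge1$ is
\begin{equation}
\mathcal A\le C\tau(1+s_0\sin\theta_b).
\label{area}
\end{equation}

The coefficients of Eq.\ (\ref{sweep}) are analytic in $t$. We may therefore integrate from $-s_0\tau$ to $s_0\tau$ along a complex path. The path goes vertically up, follows the curve
\begin{equation*}
t(s)=\tau s+iy(s),\qquad y(s)=d\,\tau e^{-\kappa\ell(s)},\qquad |s|\le s_0,
\end{equation*}
and comes vertically down. The absolute constant $\kappa\ge2$ is fixed below. After it we fix $d\le1/\kappa$ so small that $|\mathrm{Im}\,\theta(t)|\le0.2$ for $|\mathrm{Im}\,t|\le d\tau$. We then take $\tau\ge C(1+\ln\Gamma_0)$, large enough that $y(s)\ge1+4\ln\Gamma_0$. On the two vertical segments $H(t)$ equals $H_0(\theta_a)+V$ and $H_0(\theta_b)+V$ respectively, where $V$ is a combination of $\hat j$, $L$ and $L^\dagger$ with coefficients $O(e^{-s_0})$. Nonzero scalar factors in the state are dropped.

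On the way up, $t=-s_0\tau+i\beta$ with $0\le\beta\le y_0=y(-s_0)\le\tau/2$. The equation is $d\Psi/d\beta=(\hat r+V)\Psi$, where $\hat r=\hat j$ for $\theta_a=0$ and $\hat r=k-\hat j$ for $\theta_a=\pi$. The vector $e^{(y_0-\beta)\hat r}\Psi$ coincides with $\Psi$ at both ends of the segment. Because $V$ is tridiagonal, this vector evolves with a generator of norm at most $Cke^{y_0-s_0}\le Ce^{-\tau/2}$. So $\Psi$ changes by $O(\tau e^{-\tau/2})$. Also $G(\theta)=G(\theta_a)+O(e^{-\tau})$ on the segment. At its top $\chi$ is therefore within $O(\tau e^{-\tau/2})$ of $\chi_{\theta(-s_0\tau)}$.

Along the curve, let $\vartheta=\theta(\tau s)$ be the real angle, and split $\chi=\chi_\parallel+\chi_\perp$ into its parts along and orthogonal to $\chi_\vartheta$. We have $dt/ds=\tau-i\kappa y\ell'(s)$ and
\begin{equation*}
|dt/ds|\le2\tau,\qquad |\theta(t(s))-\vartheta|\le Cy\ell'(s)/\tau,\qquad |\dot\theta(t(s))|\le C\ell'(s)/\tau .
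\end{equation*}
Equations (\ref{frame}) and (\ref{bounds}) give
\begin{equation}
\frac{d\chi}{ds}=-(i\tau+\kappa y\ell')\left[R(\vartheta)-\mathcal E_\vartheta\right]\chi+U\chi,\qquad \|U\|_\Lambda\le Cy\ell' ,
\end{equation}
with $C$ independent of $\kappa$. By Eq.\ (\ref{gap}), which also bounds the $s$-derivative of the projector on $\chi_\vartheta$ by $C\ell'$,
\begin{equation}
\frac d{ds}\left(\|\chi_\parallel\|^2-\|\chi_\perp\|^2\right)\ge
y\ell'\left[2c\kappa\|\Lambda^{1/2}\chi_\perp\|^2-C\left(\|\chi_\parallel\|+\|\Lambda^{1/2}\chi_\perp\|\right)^2\right].
\end{equation}
Fix $\kappa>2C/c$. The right side is then positive whenever $\|\chi_\parallel\|=\|\chi_\perp\|$. The inequality $\|\chi_\perp\|<\|\chi_\parallel\|$ holds at the start of the curve, so it holds throughout. At the end, $G\chi_\vartheta=\phi_0+O(e^{-\tau})$ and $G$ is within $O(e^{-\tau})$ of a unitary. We can thus normalize $\Psi$ there so that $\langle\phi_0|\Psi\rangle=1$ and $\|\Psi\|\le2$.

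On the way down, $t=s_0\tau+i(y_1-\beta)$ with $0\le\beta\le y_1=y(s_0)$, and $d\Psi/d\beta=-[H_0(\theta_b)-E_0+V]\Psi$. Put $b_r=w_r^{-\beta/y_1}\langle\phi_r|\Psi\rangle$. Without $V$, the component $b_0$ is constant and $b_r$ decays at the rate
\begin{equation*}
E_r-E_0-\frac{\ln(1/w_r)}{y_1}\ge\frac r4 .
\end{equation*}
For the three operators in Eq.\ (\ref{weights}) we have $|X_{rl}|\le\Gamma\min(1,w_r/w_l)$, and hence $|X_{rl}|(w_l/w_r)^{\beta/y_1}\le\Gamma$. So $V$ acts on $b$ with norm at most $C(k+1)\Gamma e^{-s_0}\le Ce^{-\tau}$. By Duhamel's formula, on the real axis $b_0=1+O(\tau e^{-\tau})$, and the other components together have norm $O(e^{-y_1/4}+\tau e^{-\tau})$.

Since $y_1\ge de^{-\kappa}\tau$, we have shown that under the conditions (\ref{weights}), and for $\tau\ge C(1+\ln\Gamma_0)$, the sweep ends in the state
\begin{equation}
\Psi\propto\phi_0+\sum_{r=1}^k\alpha_rw_r\phi_r,\qquad \|\alpha\|\le Ce^{-c\tau} .
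\label{final}
\end{equation}
Here and below vector norms are Euclidean.

\subsection{Quantum state control at weak coupling}

The residual amplitudes will be corrected at the small angle $\theta_*=c_0/p^2$, with $c_0$ a sufficiently small absolute constant. The constants of this subsection do not depend on $c_0$. Write $H_*=H_0(\theta_*)=\Delta\hat j-v(L+L^\dagger)$, so that $\theta_*/3\le v\le\theta_*$ and $\Delta=1+O(\theta_*^2)$. Since $\|H_*-\hat j\|=O(k\theta_*)$, its eigenvalues and eigenvectors are
\begin{equation}
E_r=r+O(k\theta_*),\qquad \phi_r=\pm|r\rangle+O(k\theta_*).
\label{pert}
\end{equation}
Let $M=k-\hat j$, which is the phonon number when $k=m$. From
\begin{equation}
v(L-L^\dagger)=-[H_*,M],\qquad v(L+L^\dagger)=\Delta(k-M)-H_* ,
\label{LM}
\end{equation}
and $\langle r+1|L|r\rangle\ge1/3$, we get $|M_{r+1,r}|\ge v/5$ and $M_{rl}=O(kv)$ for $r\ne l$. Choose the signs of the $\phi_r$ so that $M_{r+1,r}>0$. Also $M_{rr}\ge0$ and $M_{00}\ge1/2$.

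We now show that no element of $M$ is negative. We have $L^\dagger L=\Pi(M)$ and $LL^\dagger=\Pi(M+1)$, where
\begin{equation*}
\Pi(x)=\frac{x(k+1-x)(p-k+x)(q-k+x)}{pq} .
\end{equation*}
A second commutator gives
\begin{equation}
[H_*,[H_*,M]]=\Delta H_*+\Delta^2(M-k)+2v^2\left[\Pi(M)-\Pi(M+1)\right].
\end{equation}
For $r\ne l$ this reads
\begin{equation}
\left[(E_r-E_l)^2-\lambda_1\right]M_{rl}=\lambda_2(M^2)_{rl}+\lambda_3(M^3)_{rl},
\label{heis}
\end{equation}
with
\begin{equation*}
\lambda_1=1+O(v^2),\qquad \lambda_2=\frac{6v^2(p+q-3k+1)}{pq},\qquad \lambda_3=\frac{8v^2}{pq} .
\end{equation*}
By Eq.\ (\ref{range}), $p+q-3k+1\ge q-p+1\ge q/p$. Hence $6v^2/p^2\le\lambda_2\le12v^2/k$ and $0\le\lambda_3\le8v^2/k^2$.

Suppose that the smallest element is $M_{rl}=-\delta<0$. Then $|r-l|\ge2$, so the bracket in Eq.\ (\ref{heis}) exceeds one. All elements have modulus at most $k$. A product of two is therefore at least $-\delta k$, and a product of three at least $-\delta k^2$. Equation (\ref{heis}) gives
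\begin{equation*}
\delta\le\left[\lambda_2k(k+1)+\lambda_3k^2(k+1)^2\right]\delta\le Ck^2v^2\delta<\delta ,
\end{equation*}
which is impossible. So all $M_{rl}\ge0$.

We may now keep a single term on the right side of Eq.\ (\ref{heis}). For $r\ge1$ and every $l$ this gives $\lambda_2M_{rl}M_{l0}\le Ck^2M_{r0}$. With the weights $w_r=M_{r0}/M_{00}\le1$ we obtain
\begin{equation}
M_{rl}\,w_l\le\frac{Cp^4}{v^2}\,w_r ,
\label{algebra}
\end{equation}
which holds trivially for $r=0$ as well. Taking $l=r-1$ shows that $w_r\ge cv^3p^{-4}w_{r-1}>0$. Together with Eqs.\ (\ref{pert}) and (\ref{LM}), this verifies all the conditions (\ref{weights}) at $\theta_b=\theta_*$, with
\begin{equation}
\Gamma_0=\Gamma=Cp^5/v^3\le Cc_0^{-3}p^{11} .
\label{Gamma}
\end{equation}

Next we modulate the detuning for one period. For $\mu\in\mathbb C^k$ let
\begin{equation}
H(t)=H_*+f(t)M,\qquad f(t)=\frac1{2\pi M_{00}}\sum_{l=1}^k\left(i\mu_le^{-ilt}-i\mu_l^*e^{ilt}\right),\qquad 0\le t\le2\pi .
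\label{mod}
\end{equation}
Up to a multiple of the identity this has the form (\ref{H}), with area $2\pi v$. Parseval's identity gives $M_{00}\int|f|\,dt\le\sqrt2\,\|\mu\|$. Writing $\Psi=\sum_re^{-iE_rt}w_rb_r\phi_r$, we have
\begin{equation*}
i\dot b=f(t)\widetilde M(t)\,b,\qquad \widetilde M_{rl}=e^{i(E_r-E_l)t}M_{rl}\frac{w_l}{w_r},\qquad \|\widetilde M\|\le\Gamma^2,\qquad
\widetilde M_{r0}=M_{00}e^{i(E_r-E_0)t} .
\end{equation*}
Take $b(0)=(1,\alpha)$. By Eq.\ (\ref{pert}), the first order Dyson term applied to $(1,0)$ has the components $\mu_r+O(k\theta_*\|\mu\|)$ for $r\ge1$. Its zeroth component vanishes. For $\Gamma^2\|\mu\|\le1$ the Dyson series therefore gives
\begin{equation}
b(2\pi)=(1+\rho_0,\;\mu+\rho),\qquad |\rho_0|+\|\rho\|\le C\left(k^{3/2}\theta_*\|\mu\|+\Gamma^4\|\mu\|^2+\|\alpha\|\right),
\label{dyson}
\end{equation}
where $\rho_0$ and $\rho$ depend continuously on $\mu$.

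We want $b(2\pi)$ to be proportional to a prescribed vector $(1,\alpha')$. This is the fixed point equation
\begin{equation}
\mu=[1+\rho_0(\mu)]\,\alpha'-\rho(\mu).
\label{fixed}
\end{equation}
Consider the ball $\|\mu\|\le\varrho=c_1\Gamma^{-4}$, and recall that $k^{3/2}\theta_*\le c_0$. Choose $c_0$ and $c_1$ small, and let $\|\alpha\|$ and $\|\alpha'\|$ be at most a small constant times $\varrho$. The bound in Eq.\ (\ref{dyson}) is then at most $\varrho/2$, and the right side of Eq.\ (\ref{fixed}) maps the ball into itself. Brouwer's theorem provides a solution.

The phases $e^{-2\pi iE_r}$ can be absorbed in $\alpha'$ and an overall factor. Hence any two states of the form (\ref{final}) with $\|\alpha\|\le c\Gamma^{-4}$ are connected exactly, up to a phase, by a pulse (\ref{mod}).

\subsection{W-state generation probabilities}

First take the single sweep from $\theta_a=0$ to $\theta_b=\pi$. Here $\phi_r=|k-r\rangle$, and the conditions (\ref{weights}) hold with $w_r=2^{-r}$, $\Gamma_0=2$ and $\Gamma=2(k+1)$. Equations (\ref{area}) and (\ref{final}) give $\mathcal A\le C\tau$ and
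\begin{equation}
\sum_{j<k}|a_j|\le Ce^{-c\tau}\qquad\text{for }\tau\ge C .
\label{tail}
\end{equation}
For every $0<\epsilon\le1/2$, the explicit pulse of Eqs.\ (\ref{sweep}) and (\ref{profile}) thus achieves
\begin{equation}
P_k\ge1-\epsilon\qquad\text{in a time}\qquad T\le\frac{C\ln(1/\epsilon)}{g\eta\sqrt{pq}} .
\label{approx}
\end{equation}

For exact generation, consider the sweep from $0$ to $\theta_*$ and the sweep from $\pi$ to $\theta_*$. They carry $|0\rangle$ and $|k\rangle$ to states $\Psi_1$ and $\Psi_2$ of the form (\ref{final}). By Eq.\ (\ref{Gamma}), the choice $\tau=C\ln p$ makes $\|\alpha\|\le c\Gamma^{-4}$ for both. Since the $\phi_r$ are real, $\Psi_2^*$ has this form too. We apply the first sweep, then the pulse (\ref{mod}) that takes $\Psi_1$ to $\Psi_2^*$, and finally the time reverse of the second sweep. The system ends in $|k\rangle$. As $s_0=O(\ln p)$ and $s_0\theta_*=O(1)$, the total area is $O(\ln p)$ by Eq.\ (\ref{area}). For all parameters satisfying Eq.\ (\ref{range}) we have thus obtained
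\begin{equation}
P_k=1\qquad\text{in a time}\qquad T\le\frac{C\ln p}{g\eta\sqrt{pq}} .
\label{exact}
\end{equation}

In particular, for $1\le k\le2N/3$ and $n\ge3k/2$, the Hamiltonian (\ref{HII}) performs the exact transfer
\begin{equation}
|0\cdots0\rangle\otimes|k,n\rangle\;\longrightarrow\;|W_k\rangle\otimes|0,n-k\rangle,\qquad T\le\frac{C\ln N}{g\eta\sqrt{Nn}} .
\label{main}
\end{equation}
The remaining Dicke states follow from $|W_{N-k}\rangle$ by a common $\pi$ pulse.

These times are close to the shortest possible. Let $J=\langle\hat j\rangle$. For any pulse (\ref{H}), the bound $F\le1$ and the Cauchy-Schwarz inequality give
\begin{equation*}
|\dot J|\le2|u|\sum_j\sqrt{(j+1)(k-j)}\,|a_ja_{j+1}|\le2|u|\sqrt{J(k-J)} .
\end{equation*}
Starting from $J=0$ we find
\begin{equation}
P_k\le J/k\le\sin^2(\Omega T)\qquad\text{for }\Omega T\le\pi/2 .
\label{lower}
\end{equation}
Exact generation needs $T\ge\pi/(2g\eta\sqrt{pq})$, and $P_k\ge1/2$ needs half that time. So Eq.\ (\ref{exact}) is optimal up to a factor $O(\ln p)$, and Eq.\ (\ref{approx}) is optimal up to a constant at fixed $\epsilon$.

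The modulation cannot be omitted. For constant $u$ and $\Delta$ the energy variance is conserved. It equals $k|u|^2$ in $|0\rangle$ and $k|u|^2F^2(1-1/k)$ in $|k\rangle$, so complete transfer is impossible for $k\ge2$.

\subsection{Initial state with excited ions and no phonons}

The phonon number state can be produced by the same method, provided that we can choose which ions are coupled to the cavity. Start with $k\le2N/3$ excited ions, the other ions in their ground states, no phonons and $n\ge k/2$ photons.

One excited ion emits the first phonon in the time $\pi/(2g\eta\sqrt{n+1})$. Suppose that the field has reached $|m,n+m\rangle$ with $1\le m<k$. Put $m'=\min(3m,k)$ and couple a group of $m'-m$ ions that are still excited. Their complete emission is the time reverse of an absorption by $m'-m$ ions from $|m',n+m'\rangle$. The three numbers $m'-m$, $m'$ and $n+m'$ satisfy Eq.\ (\ref{range}). By Eq.\ (\ref{exact}) the step is exact and takes at most $C\ln m'/(g\eta\sqrt{m'n})$.

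The phonon number thus runs through $1,3,9,\dots,k$, and we arrive at $|0\cdots0\rangle\otimes|k,n+k\rangle$. Equation (\ref{main}), applied to all $N$ ions, then gives $|W_k\rangle$ exactly. The total interaction time is
\begin{equation}
T\le\frac C{g\eta\sqrt n}\left(1+\sum_{i\ge0}\frac{\ln3^{i+1}}{3^{i/2}}+\frac{\ln N}{\sqrt N}\right)\le\frac C{g\eta\sqrt n} .
\label{product}
\end{equation}

In the Tavis-Cummings model no initial quanta are needed at all. A product state and the vacuum give any Fock state $|k\rangle$, using $k$ qubits, in a time $C/g_0$ independent of $k$. With the final absorption, and a common $\pi$ pulse if necessary, they give any Dicke state of any number of qubits in a time $C/g_0$. No bound of smaller order holds uniformly in this setting. Indeed, for $k=1$ and $N\ge2$ the amplitude of the excited qubit must fall to $N^{-1/2}$. It cannot fall faster than $\cos g_0t$, so $T\ge\pi/(4g_0)$.

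\section{Entanglement of ionic qubits and photons}

Following ref.\ \cite{sharma}, we regard the phonons and photons as one system $D$ of dimension $k+1$, with basis $|j\rangle_D=|m-j,n-j\rangle$. The $K$-way partial transpose acts only on those elements of the density matrix whose row and column labels differ in exactly $K$ subsystems. The partial $K$-way negativity $E_K^D$ is $-2/k$ times the sum of its expectation values in the negative eigenvectors of the full partial transpose. The global negativity $N_G^D$ is the same sum for the full partial transpose.

Equation (\ref{state}) is a Schmidt decomposition. After the phases of the $a_j$ are absorbed in $|j\rangle_D$, the negative eigenvectors are $(|W_i\rangle|j\rangle_D-|W_j\rangle|i\rangle_D)/\sqrt2$ for $i<j$, with eigenvalues $-|a_ia_j|$. Matrix elements that are not transposed vanish on the support of these vectors. The $K$-way expectation value is therefore $-|a_ia_j|$ times the fraction of pairs of bit strings, of weights $i$ and $j$, that differ in $K-1$ places. The second string of such a pair arises from the first by changing $l$ ones and $j-i+l$ zeros, where $2l=K-1-j+i$. We find
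\begin{equation}
N_G^D=\frac2k\sum_{i<j}|a_ia_j|,\qquad
E_K^D=\frac2k\sum_{i<j}|a_ia_j|\,\frac{\binom il\binom{N-i}{j-i+l}}{\binom Nj},\qquad 2\le K\le N+1 .
\end{equation}
Terms with negative or non-integer $l$ are omitted. For $N=k=3$ these are the expressions for $E_2^D$, $E_3^D$ and $E_4^D$ given in ref.\ \cite{sharma}.

After the explicit sweep, Eq.\ (\ref{tail}) gives $kN_G^D=(\sum_j|a_j|)^2-1\le Ce^{-c\tau}$. After the exact pulse all the $E_K^D$ vanish, and the entanglement resides entirely in the ions. The reduced state of one ion is diagonal with excited population $J/N$, so its global negativity is $2\sqrt{J(N-J)}/N$. This ends at $2\sqrt{k(N-k)}/N$, which is the maximal value one for $k=N/2$.

\section{What does the phase modulation add to the known schemes?}

For three ions, two phonons and at least three photons, Eq.\ (\ref{main}) raises the probability of $|W_2\rangle$ from less than $24/25$ \cite{sharma} to one. It likewise removes the intrinsic error of the resonant schemes \cite{hume,zheng} for every $N$ and $k\le2N/3$. Compared with the adiabatic condition of ref.\ \cite{linington}, the area in Eq.\ (\ref{approx}) does not grow with $k$, and by Eq.\ (\ref{exact}) it need not diverge as $\epsilon\to0$. To the controllability theorems \cite{keyl,dm1,dm2}, Eqs.\ (\ref{exact}) and (\ref{lower}) add the minimal time of the Fock to Dicke conversion, up to a logarithm.

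The results have limitations. The constants have not been evaluated, and one of them comes from a compactness argument. The sweeps are explicit, but the final correction is specified only as a solution of Eq.\ (\ref{fixed}). At constant coupling strength the weak parts of the pulse become rapid phase changes, so the times above treat the phase as freely adjustable, as does ref.\ \cite{dm1}. If the coupling can be varied instead, the pulses can be run directly in the form (\ref{H}), with detunings $O(\Omega)$. The exact protocol then lasts $O(\ln^2p)/\Omega$, and Eq.\ (\ref{product}) is unchanged. Unequal couplings, losses and corrections to Eq.\ (\ref{HII}) are not treated. We do not know whether the factor $\ln p$ in Eq.\ (\ref{exact}) is necessary.

\section{Conclusions}

We have studied $N$ trapped ions coupled to a cavity on the red motional sideband, with the phase of the coupling as the only control. A number state of $k\le2N/3$ phonons and $n\ge3k/2$ photons is converted into the Dicke state $|W_k\rangle$ with probability one in a time $O(\ln N)/(g\eta\sqrt{Nn})$, which is minimal up to the logarithm. At any fixed error an explicit pulse attains the minimal time up to a constant. In the Tavis-Cummings model, groups of excited qubits of geometrically increasing size give every Fock state and every Dicke state exactly from a product state, in a time independent of their size. The partial $K$-way negativities of the field are found in closed form for all $N$, and they vanish at the end of the exact protocol.

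\end{document}
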